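\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ainf}{\mathrm{A}_{\mathrm{inf}}}
\newcommand{\Ainfx}{\mathbb{A}_{\mathrm{inf},X}}
\newcommand{\Acris}{\mathrm{A}_{\mathrm{cris}}}
\newcommand{\Bcris}{\mathrm{B}_{\mathrm{cris}}}
\newcommand{\Bcrisp}{\mathrm{B}_{\mathrm{cris}}^+}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ett}{\textup{\'et}}
\newcommand{\pet}{\textup{pro\'et}}
\newcommand{\txi}{\tilde\xi}
\newcommand{\hot}{\mathbin{\widehat\otimes}^{\LL}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}
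\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainrmk}[mainthm]{Remark}

\title[The crystalline comparison via finite differences]{The crystalline comparison of $\Ainf$-cohomology\\ via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $\Ainf$-cohomology becomes crystalline cohomology over $\Acris$. The comparison map comes from an explicit cosimplicial subring of a \v{C}ech complex of the period sheaf, defined by congruences on finite differences.
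\end{abstract}
\maketitle

\section{Introduction}

Bhatt, Morrow and Scholze \cite{BMS} define the $\Ainf$-cohomology of a smooth formal scheme by applying the d\'ecalage functor $L\eta_\mu$ to pro-\'etale cohomology. Crystalline cohomology maps canonically to every PD-thickening, so the two theories can be compared once the first is expressed in terms of rings. The obstacle is that $L\eta_\mu$ is an operation on complexes. Yao \cite{Yao} obtains rings by extending the theory to quasiregular semiperfectoid algebras and descending. In this paper we find suitable rings directly, inside a \v{C}ech complex of the period sheaf. This gives an elementary proof of the main theorem of \cite{Yao}, and shows in addition that the comparison map is an isomorphism.

\subsection{Background}\label{ss:background}
Let $C/\Q_p$ be a complete and algebraically closed nonarchimedean field with residue field $k$. Choose $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\mO_C^\flat$ with $\zeta_p\ne1$, and in $\Ainf=W(\mO_C^\flat)$ put
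\[
\mu=[\epsilon]-1,\qquad \xi=\mu/\varphi^{-1}(\mu),\qquad \txi=\varphi(\xi)=\varphi(\mu)/\mu .
\]
The ring $\Acris$ is the $p$-completed PD-envelope of $\theta:\Ainf\to\Ainf/\xi=\mO_C$. Let $\fX$ be a smooth $p$-adic formal scheme over $\mO_C$, with generic fiber $X$ and projection $\nu:X_{\pet}\to\fX_{\ett}$. Writing $\Ainfx$ for the derived $p$-completion of $W(\widehat\mO^+_{X^\flat})$, one sets
\[
A\Omega_\fX=L\eta_\mu R\nu_*\Ainfx,\qquad R\Gamma_{\Ainf}(\fX)=R\Gamma(\fX_{\ett},A\Omega_\fX),\qquad A\Omega_R=R\Gamma_{\Ainf}(\spf R).
\]
Here $(\eta_fK)^n=\{x\in f^nK^n: dx\in f^{n+1}K^{n+1}\}$ for an $f$-torsion free complex $K$. The Frobenius of $A\Omega_\fX$ is the composite of $\varphi:A\Omega_\fX\isom L\eta_{\txi}A\Omega_\fX$ with the natural map to $A\Omega_\fX$.

As in \cite{Yao}, we start from the de Rham comparison. We use it in the form in which it is proved: see \cite[Theorems 8.3, 9.2 and the proof of Theorem 14.1]{BMS}, or \cite[Propositions 7.5, 7.9 and Remark 7.11]{Bhatt} for a proof with no crystalline or de Rham--Witt theory.\footnote{These references use the Zariski site. Their computations take place on small affines and apply equally to the \'etale site. Our argument is the same for both sites.}
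\begin{itemize}
\item[(dR)] One has $\nu_*\widehat\mO_X^+=\mO_\fX$. There is a functorial isomorphism of sheaves of differential graded algebras
$\mH^\bullet(A\Omega_\fX/\txi)\cong\Omega^\bullet_{\fX/\mO_C}$,
where the left side carries the Bockstein differential. In degree $0$ it is induced by $\theta\circ\varphi^{-1}$.
\end{itemize}
The isomorphism $\gamma_{\dR}:A\Omega_\fX\otimes^\LL_\theta\mO_C\isom\Omega^\bullet_{\fX/\mO_C}$ is by definition the linearization of
\begin{equation}\label{eq:gamma}
A\Omega_\fX\xrightarrow{\ \varphi\ }L\eta_{\txi}A\Omega_\fX\longrightarrow\mH^\bullet(A\Omega_\fX/\txi)\cong\Omega^\bullet_{\fX/\mO_C},
\end{equation}
where the middle arrow is $x\mapsto[x/\txi^n]$ in degree $n$ \cite[Proposition 6.12]{BMS}.

\subsection{Main results}
The following statement contains Theorem 1 of \cite{Yao}.

\begin{mainthm}\label{thm:main}
Let $\fX$ be a smooth formal scheme over $\mO_C$. There is an $\Acris$-linear, multiplicative and $\varphi$-equivariant isomorphism
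\[
h_{\crys}:R\Gamma_{\crys}(\fX_{\mO_C/p}/\Acris)\isom R\Gamma_{\Ainf}(\fX)\hot_{\Ainf}\Acris,
\]
functorial in $\fX$, which lifts $\gamma_{\dR}^{-1}$ along $\theta:\Acris\to\mO_C$.\footnote{If $\fX$ is not quasi-compact and quasi-separated, completed tensor products are formed on sheaves before taking cohomology. This agrees with the limit over affine opens used in \cite{Yao}.}
\end{mainthm}

In \cite{Yao} the map is not claimed to be an isomorphism, and it is compared with $\gamma_{\dR}$ over $\mO_C/p$. That the two sides are isomorphic was first proved in \cite[Theorem 12.1]{BMS}. From Theorem \ref{thm:main}, the standard arguments of \cite{BMS} give the next result, which is Theorem 4 of \cite{Yao}.

\begin{mainthm}\label{thm:proper}
Suppose that $\fX$ is also proper.
\begin{enumerate}[(1)]
\item Each $H^i_{\Ainf}(\fX)$ is a Breuil--Kisin--Fargues module.
\item There is a $\varphi$-equivariant isomorphism $R\Gamma_{\Ainf}(\fX)\otimes^\LL_{\Ainf}W(k)\cong R\Gamma_{\crys}(\fX_k/W(k))$.
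\item Let $K/\Q_p$ be complete and discretely valued with perfect residue field $k_0$. Suppose that $C=\widehat{\overline K}$ and that $\fX$ comes from a smooth proper formal scheme over $\mO_K$ with special fiber $\fX_{k_0}$. Then there is a $(\Gal_K,\varphi)$-equivariant isomorphism
\[
H^i_{\crys}(\fX_{k_0}/W(k_0))\otimes_{W(k_0)}\Bcris\cong H^i_{\ett}(X,\Z_p)\otimes_{\Z_p}\Bcris,
\]
so the representation $H^i_{\ett}(X,\Q_p)$ is crystalline.
\end{enumerate}
\end{mainthm}

We do not revisit the complements on $\mathrm{B}_{\dR}^+$-cohomology and filtrations in \cite[Section 5]{Yao}. Neither theorem depends on them.

\begin{mainrmk}
The earlier proofs known to us follow three routes.
\begin{itemize}[--]
\item In \cite[Section 12]{BMS}, Koszul complexes of Galois operators are compared with de Rham complexes of PD-envelopes, compatibly in ``all possible coordinates''. This is also the method of \cite{CK} and of the recent paper \cite{DDY}.
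\item In \cite[Sections 16, 17]{BS}, $A\Omega$ is identified with prismatic cohomology by way of $q$-de Rham complexes and $q$-crystalline cohomology. One then applies the crystalline comparison for prisms. See \cite{DY,Tsuji} for generalizations.
\item In \cite{Yao}, one uses the left Kan extension of $A\Omega$, derived de Rham cohomology and quasisyntomic descent.
\end{itemize}
The specialization to $W(k)$ alone has a further proof through saturated de Rham--Witt complexes \cite{BLM}. Our proof of Theorem \ref{thm:main} uses none of these tools. Given (dR), it chooses no framing, computes no group cohomology and makes no appeal to almost purity. It also shortens the first step of the prismatic route (Remark \ref{rmk:prism}).
\end{mainrmk}

\subsection{The construction of $h_{\crys}$}
Suppose that $\fX=\spf R$. Cover $X$ by adjoining $p$-power roots of the units of $R$, and let $B(\bullet)$ be the cosimplicial ring of sections of $W(\widehat\mO^+_{X^\flat})$ on the \v{C}ech nerve. Let
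\[
E(\bullet)\subset B(\bullet)
\]
consist of the elements whose $r$-fold differences are divisible by $\mu^r$ for all $r$. The normalized complex of $E(\bullet)$ lies in the d\'ecalage of that of $B(\bullet)$, so it maps to $A\Omega_R$. On the other hand, each $E(n)$ is a $\delta$-ring which $\theta$ maps onto $R$, and $\theta(x)=0$ implies $\varphi(x)\in\txi E(n)$. As $p$ divides $\txi$ in $\Acris$, it follows that $E(n)\mathbin{\widehat\otimes}\Acris$ is a PD-thickening of $R$. The map $h_{\crys}$ is evaluation on these thickenings.

\begin{mainrmk}
The closest earlier work is \cite{Yao}. We take from it the plan of evaluating crystalline cohomology on PD-thickenings, which goes back to Faltings (see \cite[Remark 3]{Yao}), and the reduction of the PD property to the divisibility of $x^p$ by $p$. The use of a $\delta$-structure and the condition $\varphi(x)\in(\txi)$ to get divided powers comes from \cite{BS}. Covers by roots of many units appear in \cite[Section 12]{BMS}. Pridham \cite{Pridham} obtains $q$-de Rham complexes as the d\'ecalage of complexes underlying cosimplicial $\Lambda$-rings. The ingredient that we believe to be new is the ring $E(\bullet)$, which carries out the d\'ecalage within cosimplicial $\delta$-rings.
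\end{mainrmk}

\subsection*{Conventions}
Derived categories are $\infty$-categories, and ``multiplicative'' means compatible with products in the homotopy category. Completions are $p$-adic, and so are differential forms and crystalline cohomology over $p$-complete bases. For a cosimplicial ring $B(\bullet)$, we write $NB$ for the normalized complex, so $N^nB\subset B(n)$ is the common kernel of the codegeneracies. It is a differential graded algebra under the cup product. A monotone map $\alpha:[n]\to[l]$ acts by $\alpha_*:B(n)\to B(l)$. On a $p$-torsion free ring with a Frobenius lift $\varphi$, we put $\delta(x)=(\varphi(x)-x^p)/p$.

\section{D\'ecalage for cosimplicial rings}

\subsection{Finite differences}\label{ss:differences}
In this subsection $B(\bullet)=W(P(\bullet))$, where $P(\bullet)$ is any cosimplicial perfect $\mO_C^\flat$-algebra whose terms are torsion free over $\mO_C^\flat$. The elements $\mu,\xi,\txi$ are nonzerodivisors on $B(n)/p$, hence on $B(n)$, and each $B(n)/\mu^r$ is $p$-torsion free.

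\begin{definition}
An \emph{$m$-cube on $[n]$} is a family $\alpha$ of monotone maps $\alpha_e:[n]\to[l]$, indexed by $e=(e_1,\dots,e_m)\in\{0,1\}^m$, such that for each $i\in[n]$ the value $\alpha_e(i)$ depends on at most one coordinate of $e$.

For $x\in B(n)$, expand the function $e\mapsto\alpha_{e*}x$ in the monomials $e_S=\prod_{j\in S}e_j$:
\[
\alpha_{e*}x=\sum_{S\subset\{1,\dots,m\}}(\partial^\alpha_Sx)\,e_S,
\qquad
\partial_S^\alpha x=\sum_{T\subset S}(-1)^{|S|-|T|}(\alpha_{1_T})_*x .
\]
Here $1_T$ is the indicator vector of $T$. Define
\[
E(n)=\{x\in B(n):\ \partial^\alpha_Sx\in\mu^{|S|}B(l)\text{ for all cubes $\alpha$ on $[n]$ and all $S$}\}.
\]
\end{definition}

The operators $\partial^\alpha_S$ are $\Ainf$-linear and commute with $\varphi$. Any two monotone maps $\alpha,\alpha':[n]\to[l]$ form a $1$-cube, so
\begin{equation}\label{eq:edge}
\alpha_*x\equiv\alpha'_*x\pmod{\mu B(l)}\qquad\text{for }x\in E(n).
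\end{equation}
A cube on $[0]$ depends on at most one coordinate, so
\begin{equation}\label{eq:E0}
E(0)=\{x\in B(0): d^0x-d^1x\in\mu B(1)\}.
\end{equation}

\begin{lemma}\label{lem:key}\leavevmode
\begin{enumerate}[(1)]
\item $E(\bullet)$ is a cosimplicial $\Ainf$-subalgebra of $B(\bullet)$, stable under $\delta$ and hence under $\varphi$.
\item $E(n)/p$ is flat over $\mO_C^\flat$.
\item If $x\in E(n)\cap\xi B(n)$, then $\varphi(x)\in\txi E(n)$.
\item $NE\subset\eta_\mu NB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Precomposing a cube with a monotone map gives a cube, so $E(\bullet)$ is stable under the cosimplicial operators. Fix a cube $\alpha$. Then $x\mapsto(e\mapsto\alpha_{e*}x)$ is a map of $\delta$-rings from $B(n)$ to the ring of functions $\{0,1\}^m\to B(l)$. Since $e_j^2=e_j$, the conditions attached to $\alpha$ say that the image of $x$ lies in the subring
\[
B(l)[\mu e_1,\dots,\mu e_m]=\bigoplus_S\mu^{|S|}B(l)\,e_S .
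\]
By the formulas for $\delta$ of a sum and of a product, the stability of this subring under $\delta$ can be checked on generators. We have $\delta(\mu e_j)=\delta(\mu)e_j$, and $\delta(\mu)=((1+\mu)^p-1-\mu^p)/p$ is divisible by $\mu$. Thus $E(n)$ is an intersection of preimages of $\delta$-subalgebras.

(2) The quotient $B(n)/E(n)$ embeds in a product of modules $B(l)/\mu^r$, so it is $p$-torsion free. Hence $E(n)/p$ embeds in $P(n)$, and is torsion free over the valuation ring $\mO_C^\flat$.

(3) Write $x=\xi y$, so that $\varphi(x)=\txi\varphi(y)$. If $|S|=r\ge1$, then
\[
\txi\cdot\partial^\alpha_S\varphi(y)=\varphi(\partial_S^\alpha x)\in\varphi(\mu)^rB(l)=\txi^r\mu^rB(l),
\]
and so $\partial^\alpha_S\varphi(y)\in\mu^rB(l)$. For $S=\emptyset$ there is no condition. Thus $\varphi(y)\in E(n)$.

(4) Let $x\in N^nE$. Consider the $n$-cube of maps $[n]\to[n]$ given by $\alpha_e(0)=0$ and $\alpha_e(i)=i-1+e_i$ for $i\geq1$. For $e=(1,\dots,1)$ this is the identity. Every other $\alpha_e$ fails to be injective, so it factors through a codegeneracy and kills $x$. Therefore
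\[
x=\partial^\alpha_{\{1,\dots,n\}}x\in\mu^nB(n)\cap N^nB=\mu^nN^nB.
\]
The same argument applies to $dx\in N^{n+1}E$.
\end{proof}

\subsection{The cover by roots of units}
Let $\mC$ be the category of $p$-completely smooth $\mO_C$-algebras $R$ in which every element is a sum of units. It is enough to check this condition on $R/p$, because units lift and $ps=(1+ps)-1$. For any function $f$, one of $f$ and $1+f$ is invertible near a given point. Applying this to finitely many generators, we see that every smooth $\fX$ has a basis of opens $\spf R$ with $R\in\mC$.

Fix $R\in\mC$, with generic fiber $X$. Let $U\to X$ be the fiber product, over all $u\in R^\times$, of the towers $\varprojlim_r\{t^{p^r}=u\}$. This is a pro-\'etale cover,\footnote{Well-ordering $R^\times$ writes it as a transfinite tower of finite \'etale surjections. We take the cutoff cardinal of the pro-\'etale site to be larger than $|C|$.} and it is strictly functorial in $R$. Let $U(\bullet)$ be its \v{C}ech nerve, and put
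\[
P(n)=\widehat\mO^+_{X^\flat}(U(n)),\qquad B(n)=W(P(n)).
\]
The ring $P(n)$ is perfect and torsion free over $\mO_C^\flat$, and the kernel of $\theta:B(n)\to\widehat\mO_X^+(U(n))$ is $\xi B(n)$. Indeed, these statements hold on affinoid perfectoids \cite[Sections 5, 6]{Scholze}, and they pass to all objects of $X_{\pet}$ by the sheaf property. Subsection \ref{ss:differences} now gives a cosimplicial ring $E(\bullet)$, functorial in $R$.

\begin{lemma}\label{lem:onto}
The image of $E(n)$ under $\theta$ is the subring $R\subset\widehat\mO_X^+(U(n))$.
\end{lemma}

\begin{proof}
Note that $\theta(\mu)=0$. By \eqref{eq:edge}, applied to the identity and a constant map $[n]\to[0]\to[n]$, we may assume $n=0$. If $x\in E(0)$, then $d^0\theta(x)=d^1\theta(x)$, so $\theta(x)\in\widehat\mO^+_X(X)=R$.

Conversely, let $u\in R^\times$. Its tautological roots define $u^\flat\in P(0)$ with $\theta([u^\flat])=u$. Two systems of roots of $u$ differ by roots of unity, so $d^0u^\flat=\epsilon^c\,d^1u^\flat$ for a continuous function $c:|U(1)|\to\Z_p$. The identity
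\[
[\epsilon]^a-1=\mu\sum_{j\ge1}\binom aj\mu^{j-1}\qquad(a\in\Z_p)
\]
holds in the ring of continuous functions $C^0(\Z_p,\Ainf)=W(C^0(\Z_p,\mO_C^\flat))$, where $\Ainf$ has its $(p,\mu)$-adic topology. Pulling it back along $c$ gives $[\epsilon^c]-1\in\mu B(1)$. Hence $[u^\flat]\in E(0)$ by \eqref{eq:E0}. As $R$ is spanned by its units, we are done.
\end{proof}

Thus $\theta$ is a surjection from $E(\bullet)$ to the constant cosimplicial ring $R$. Let $I(\bullet)$ be its kernel. Lemma \ref{lem:key}(3) says that
\begin{equation}\label{eq:frob}
\varphi(I(n))\subset\txi E(n).
\end{equation}

\subsection{The PD-thickenings}
Let $\Lambda$ be $\Acris$ or $\mO_C$. In both cases $\txi\in p\Lambda$, because $\txi\equiv\xi^p\bmod p$. Let $D_\Lambda(n)$ be the $p$-adic completion of $E(n)\otimes_{\Ainf}\Lambda$, and let $J_\Lambda(n)$ be the kernel of the surjection $\theta:D_\Lambda(n)\to R$.

\begin{lemma}\label{lem:PD}
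The ring $D_\Lambda(n)$ is $p$-torsion free, and $J_\Lambda(n)$ has divided powers. Moreover, $NE\hot_{\Ainf}\Lambda\isom ND_\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:key}(2), the complex $E(n)\otimes^\LL_{\Ainf}\Lambda/p=E(n)/p\otimes^\LL_{\mO_C^\flat}\Lambda/p$ is discrete. So $E(n)\hot\Lambda$ is discrete and $p$-torsion free, and it equals $D_\Lambda(n)$. The last assertion can be checked modulo $p$. There it holds because $NE/p$ has flat terms and $\Lambda/p$ has a flat resolution of length one over $\mO_C^\flat$.

The kernel of $D_\Lambda(n)/p\to R/p$ is generated by $I(n)$ and $\ker(\Lambda\to\mO_C)$. An element of the second ideal has its $p$-th power in $p\Lambda$. For $x\in I(n)$, Lemma \ref{lem:key}(1) and \eqref{eq:frob} give
\[
x^p=\varphi(x)-p\delta(x)\in(\txi,p)E(n),
\]
and this ideal maps into $pD_\Lambda(n)$. Frobenius is a ring endomorphism modulo $p$, so $x^p\in pD_\Lambda(n)$ for every $x\in J_\Lambda(n)$. As $R$ is $p$-torsion free, the operation $\psi(x)=x^p/p$ preserves $J_\Lambda(n)$. Finally, if $r=\sum a_ip^i$ in base $p$, then $x^r/r!$ is a $\Z_p^\times$-multiple of $\prod_i(\psi^{\circ i}(x))^{a_i}$.
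\end{proof}

Since there is no $p$-torsion, these divided powers are compatible with those on $(p)$ and on $\ker(\Lambda\to\mO_C)$. For the same reason they are respected by the cosimplicial operators, by maps in $\mC$ and by the change of $\Lambda$.

\section{The comparison over $\Acris$}

\subsection{The local map $h_{\crys}$}

\begin{construction}\label{con:h}
Let $R\in\mC$. Form the complex $NB$ for every object of $\mC$ that is \'etale over $R$, and sheafify. This gives a complex $\mathcal B$ of $\mu\txi$-torsion free sheaves on $(\spf R)_{\ett}$. The map from \v{C}ech cohomology to cohomology is a map $\mathcal B\to R\nu_*\Ainfx$. Applying $L\eta_\mu$ and using Lemma \ref{lem:key}(4), we get
\[
\kappa:NE\subset\eta_\mu NB\longrightarrow R\Gamma(\spf R,\eta_\mu\mathcal B)\longrightarrow A\Omega_R .
\]
Each of these maps is functorial in $R$, commutes with $\varphi$, and is multiplicative ($L\eta_\mu$ is lax monoidal by \cite[Proposition 6.7]{BMS}).

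By Lemma \ref{lem:PD}, the rings $D_\Lambda(\bullet)/p^s$ form a cosimplicial PD-thickening of $R/p$ over $\Lambda/p^s$. Evaluating on it and passing to the limit over $s$ gives a multiplicative map
\[
\ev_\Lambda:R\Gamma_{\crys}((R/p)/\Lambda)\longrightarrow ND_\Lambda .
\]
We define $h_R$ to be the composite
\[
R\Gamma_{\crys}((R/p)/\Acris)\xrightarrow{\ \ev\ }ND_{\Acris}\cong NE\hot\Acris\xrightarrow{\ \kappa\ }A\Omega_R\hot\Acris .
\]
It is $\Acris$-linear, multiplicative and functorial in $R$. The endomorphism $\varphi\otimes\varphi$ of $D_{\Acris}(\bullet)$ lifts Frobenius by Lemma \ref{lem:key}(1). It is therefore a morphism of PD-thickenings covering the absolute Frobenius of $R/p$, and so $h_R$ is $\varphi$-equivariant.
\end{construction}

For the compatibility with $\gamma_{\dR}$ we use two classical facts.
\begin{enumerate}[(a)]
\item The Poincar\'e lemma identifies $R\Gamma_{\crys}((R/p)/\mO_C)=R\Gamma_{\crys}(R/\mO_C)$ multiplicatively with $\Omega^\bullet_R=\Omega^\bullet_{R/\mO_C}$. The filtration by the divided powers of the ideal sheaf on the crystalline site of $R/\mO_C$ corresponds to the filtration $\Omega_R^{\ge r}$ \cite[Theorem 7.2]{BO}.
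\item The functor $M\mapsto(M^{\ge r})_r$, from the ordinary category of complexes of modules to the filtered derived $\infty$-category, is fully faithful. The chain map corresponding to a filtered map is read off from $H^r(\gr^r)=M^r$ (\cite[Appendix]{Beilinson}, \cite[Theorem 5.4]{BMS2}).
\end{enumerate}

\begin{proposition}\label{prop:dR}
The completed base change of $h_R$ along $\theta:\Acris\to\mO_C$ is $\gamma_{\dR}^{-1}$, functorially in $R$.
\end{proposition}

\begin{proof}
Write $D$, $J$ and $\ev$ for the objects attached to $\Lambda=\mO_C$. Evaluation commutes with change of base, so the map in question is $(\kappa\hot\mO_C)\circ\ev$.

The first two arrows of \eqref{eq:gamma} are natural with respect to $\mathcal B\to R\nu_*\Ainfx$. Hence $\gamma_{\dR}\circ\kappa$ is the map of differential graded algebras
\[
\rho:NE\longrightarrow H^\bullet((\eta_\mu NB)/\txi)\longrightarrow\Omega_R^\bullet,\qquad
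x\longmapsto[\varphi(x)/\txi^n]\quad(x\in N^nE).
\]
By (dR), it equals $\theta$ in degree $0$. It extends $\mO_C$-linearly to $ND$, and we must show that $\rho\circ\ev$ is the identity of $\Omega_R^\bullet$.

Let $\Fil^rD(n)$ be the $p$-adic closure of $J(n)^{[r]}$. We claim that $\rho$ is filtered, that is, it kills $N^nD\cap\Fil^{n+1}D(n)$. Let $\pi$ be the Dold--Kan projector onto $N^n$. It is a $\Z$-linear combination of cosimplicial operators, so it preserves the powers of $I(n)$. If $x\in I(n)^{n+1}$, then \eqref{eq:frob} gives $\varphi(\pi x)=\txi^{n+1}y$ with $y\in N^nE\subset(\eta_\mu NB)^n$. Therefore $\rho(\pi x)=0$. Since $E(n)\to R$ is surjective, the image of $I(n)$ is $p$-adically dense in $J(n)$. The module $\Omega^n_R$ is $p$-adically separated and $p$-torsion free, so $\rho\pi$ kills $J(n)^{n+1}$, then $J(n)^{[n+1]}$, and then its closure. This proves the claim.

We may compute $\ev$ by regarding $D(\bullet)$ as a PD-thickening of $R$, so it too is filtered, by (a). Thus $\rho\circ\ev$ is a filtered multiplicative endomorphism of $\Omega_R^\bullet$. By (b), it is an endomorphism of differential graded algebras. In degree $0$ it is the identity, because $\gr^0D(\bullet)=R$ and $\rho=\theta$ there. As $\Omega_R^\bullet$ is generated by $R$ and $dR$, it is the identity in all degrees. The mapping spaces in (b) are discrete, so this identification is functorial in $R$.
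\end{proof}

The next step is needed only to go beyond the statement of \cite{Yao}.

\begin{proposition}\label{prop:iso}
The map $h_R$ is an isomorphism.
\end{proposition}

\begin{proof}
Both sides are derived $p$-complete, so we may work over $A_1=\Acris/p$. We first observe that the cohomology ring of each side then has the form $\Omega^*_{Q/A_1}$ with $Q$ smooth over $A_1$.
\begin{itemize}[--]
\item The source is the de Rham complex of a smooth lift of $R/p$ to $A_1$, which exists by \cite[Tag 07M8]{SP}. Apply the Cartier isomorphism \cite[Theorem 7.2]{Katz}.
\item As $\txi=0$ in $A_1$, the target is $(A\Omega_R/\txi)\otimes^\LL_{\Ainf/\txi}A_1$. By (dR), $H^*(A\Omega_R/\txi)=\Omega_R^*$, which is flat over $\Ainf/\txi\cong\mO_C$.
\end{itemize}
So $f=H^*(h_R/p)$ is a map between flat, finitely presented associative $A_1$-algebras. By flatness, cohomology commutes with base change on both sides. Proposition \ref{prop:dR} then shows that $f$ is an isomorphism modulo $\fn=\ker(A_1\to\mO_C/p)$.

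By finite presentation, $f$ is already an isomorphism modulo a finitely generated ideal $\fn_0\subset\fn$. This ideal is nilpotent, since $x^p=0$ for all $x$ in the PD-ideal $\fn$. Hence $f$ is surjective. Flatness of the target gives $\ker f=\fn_0\ker f$, so $f$ is also injective.
\end{proof}

\subsection{The global map $h_{\crys}$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functors
\[
\fX\longmapsto R\Gamma_{\crys}(\fX_{\mO_C/p}/\Acris),\qquad
\fX\longmapsto R\Gamma(\fX_{\ett},A\Omega_\fX\hot\Acris)
\]
are uniformly bounded below \'etale sheaves on smooth formal schemes over $\mO_C$. If $\fX$ is quasi-compact and quasi-separated, the value of the second one is $R\Gamma_{\Ainf}(\fX)\hot\Acris$. To see this, reduce modulo $p$ and resolve $\Acris/p$ by two flat $\mO_C^\flat$-modules. These are filtered colimits of finite free modules, and $R\Gamma(\fX_{\ett},-)$ commutes with uniformly bounded below filtered colimits.

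The objects $\spf R$ with $R\in\mC$ form a basis. Hence the functorial isomorphisms $h_R$ extend uniquely to an isomorphism $h_{\crys}$ between the two sheaves. The compatibilities in Construction \ref{con:h} and Proposition \ref{prop:dR} are functorial in $R$, so they extend as well.
\end{proof}

\begin{remark}\label{rmk:galois}
The ring $E(\bullet)$ depends on $\mu$ only through the ideal $(\mu)$, which does not depend on $\epsilon$. So $h_{\crys}$ is also functorial for continuous automorphisms of $C$.
\end{remark}

\begin{remark}\label{rmk:prism}
The same rings compare $A\Omega_R$ with prismatic cohomology, as in \cite[Theorem 17.2]{BS}. We do not use this. The $\delta$-ring $E(n)$ is derived $(p,\txi)$-complete, being the kernel of a map $B(n)\to\prod B(l)/\mu^r$. The sequence $(p,\txi)$ is regular on it by Lemma \ref{lem:key}(2). So $(E(n),(\txi))$ is a bounded prism, and by \eqref{eq:frob} the Frobenius induces a map $R=E(n)/I(n)\to E(n)/\txi$.

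Evaluation followed by $\kappa$ now maps the prismatic cohomology of $R$ over $(\Ainf,(\txi))$ to $A\Omega_R$. On cohomology modulo $\txi$, this is a map of differential graded algebras $\Omega_R^\bullet\to\Omega_R^\bullet$, by \cite[Theorem 6.3]{BS} and (dR). It is the identity in degree $0$, hence in all degrees. Both complexes are derived $\txi$-complete, so the map is an isomorphism.
\end{remark}

\section{The $\Bcris$ comparison}

Let $\fX$ be smooth and proper, and put $M=R\Gamma_{\Ainf}(\fX)$, $\Bcrisp=\Acris[\frac1p]$ and $\Bcris=\Bcrisp[\frac1\mu]$. A Breuil--Kisin--Fargues module is a finitely presented $\Ainf$-module $H$, with $H[\frac1p]$ free over $\Ainf[\frac1p]$, together with a $\varphi$-semilinear isomorphism $H[1/\xi]\cong H[1/\txi]$.

We deduce Theorem \ref{thm:proper} as in \cite[Section 14]{BMS}, and claim no novelty for this step. It uses three results, each independent of the crystalline comparison of $A\Omega$. The first is also part of the background of \cite{Yao}, the second concerns only crystalline cohomology, and the third is commutative algebra.
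\begin{enumerate}[(i)]
\item The complex $M$ is perfect, by derived completeness and $\gamma_{\dR}$. There is a natural $\varphi$-equivariant isomorphism $M[\frac1\mu]\cong R\Gamma_{\ett}(X,\Z_p)\otimes_{\Z_p}\Ainf[\frac1\mu]$ \cite[Theorem 5.7 and the proof of Theorem 14.3]{BMS}.
\item A section $k\to\mO_C/p$ determines a natural $\varphi$-equivariant isomorphism
\[
H^i_{\crys}(\fX_{\mO_C/p}/\Acris)[\tfrac1p]\cong H^i_{\crys}(\fX_k/W(k))\otimes_{W(k)}\Bcrisp .
\]
This is a variant of a theorem of Berthelot and Ogus \cite[Proposition 13.21]{BMS}.
\item Let $L$ be a perfect complex over $\Ainf$. Suppose that for all $j$ the module $H^j(L)[\frac1{p\mu}]$ is free over $\Ainf[\frac1{p\mu}]$ and $H^j(L\otimes^\LL\Bcrisp)$ is free over $\Bcrisp$. Then each $H^j(L)$ is finitely presented and becomes free after inverting $p$ \cite[Corollary 4.20]{BMS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
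Since $M$ is perfect, Theorem \ref{thm:main} reads
\begin{equation}\label{eq:proper}
R\Gamma_{\crys}(\fX_{\mO_C/p}/\Acris)\cong M\otimes^\LL_{\Ainf}\Acris .
\end{equation}

(1) By (i), (ii) and \eqref{eq:proper}, the complex $M$ satisfies the hypotheses of (iii). The map $L\eta_{\txi}A\Omega_\fX\to A\Omega_\fX$ becomes an isomorphism after inverting $\txi$, so $\varphi$ induces $M[1/\xi]\cong M[1/\txi]$.

(2) Apply crystalline base change along $\Acris\to W(k)$ to \eqref{eq:proper}.

(3) Use the $\Gal_K$-equivariant section $k\to\mO_C/p$ given by the maximal unramified extension of $W(k_0)$ in $\mO_C$. Invert $p\mu$ in \eqref{eq:proper} and take $H^i$. By (ii) and base change along $W(k_0)\to W(k)$, the left side becomes $H^i_{\crys}(\fX_{k_0}/W(k_0))\otimes\Bcris$. By (i), the right side becomes $H^i_{\ett}(X,\Z_p)\otimes\Bcris$. All these identifications commute with $\varphi$. They commute with $\Gal_K$ by naturality and Remark \ref{rmk:galois}. Taking invariants shows that $\mathrm{D}_{\mathrm{cris}}(H^i_{\ett}(X,\Q_p))$ has dimension $\dim_{\Q_p}H^i_{\ett}(X,\Q_p)$, so the representation is crystalline.
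\end{proof}

\begin{thebibliography}{BMS19}

\bibitem[Bei87]{Beilinson} A.~Beilinson, \emph{On the derived category of perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem[BO78]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Bha18]{Bhatt} B.~Bhatt, \emph{Specializing varieties and their cohomology from characteristic $0$ to characteristic $p$}, in: Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. 97.2, 2018.

\bibitem[BLM21]{BLM} B.~Bhatt, J.~Lurie and A.~Mathew, \emph{Revisiting the de Rham--Witt complex}, Ast\'erisque 424 (2021).

\bibitem[BMS18]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[BMS19]{BMS2} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

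\bibitem[BS22]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem[\v{C}K19]{CK} K.~\v{C}esnavi\v{c}ius and T.~Koshikawa, \emph{The $A_{\mathrm{inf}}$-cohomology in the semistable case}, Compos. Math. 155 (2019).

\bibitem[DDY26]{DDY} H.~Diao, Z.~Duan and Z.~Yao, \emph{Logarithmic $A_{\mathrm{inf}}$-cohomology, Part II}, arXiv:2609.07737.

\bibitem[DY24]{DY} H.~Diao and Z.~Yao, \emph{Logarithmic $A_{\mathrm{inf}}$-cohomology}, arXiv:2402.15154.

\bibitem[Kat70]{Katz} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970).

\bibitem[Pri16]{Pridham} J.~P.~Pridham, \emph{On $q$-de Rham cohomology via $\Lambda$-rings}, arXiv:1608.07142.

\bibitem[Sch13]{Scholze} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013); corrigendum, Forum Math. Pi 4 (2016).

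\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tsu25]{Tsuji} T.~Tsuji, \emph{Prismatic cohomology and $A_{\mathrm{inf}}$-cohomology with coefficients}, arXiv:2509.04954.

\bibitem[Yao19]{Yao} Z.~Yao, \emph{The crystalline comparison of $A_{\mathrm{inf}}$-cohomology: the case of good reduction}, arXiv:1908.06366.

\end{thebibliography}

\end{document}
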